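\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of the exterior Hilton-Milner theorem]
{A short proof of the Hilton-Milner theorem for exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulavka, Gandini, and Woodroofe extended the Hilton-Milner theorem from
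set systems to subspaces of $k$-forms in an exterior algebra. We give a
short proof of their theorem, over any field, by induction on the
dimension. The proof needs no shifting, no limits, and no intersection
theorem for sets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call a family of sets \emph{pairwise-intersecting} if no two of its
members are disjoint, and \emph{nontrivial} if no element belongs to all
of its members. For $k\leq n/2$, Erd\H{o}s, Ko, and Rado \cite{EKR}
showed that a pairwise-intersecting family of $k$-subsets of $[n]$ has at
most $\binom{n-1}{k-1}$ members. Hilton and Milner \cite{HM} found the
sharp bound for nontrivial families.

\begin{thm}[Hilton-Milner]\label{thm:HM}
For $k\leq n/2$, a nontrivial pairwise-intersecting family of $k$-subsets
of $[n]$ has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

Both results have counterparts in the exterior algebra, for which we need
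some notation.

\begin{notation}
The letter $V$ denotes an $n$-dimensional vector space over a field $\ff$
of any characteristic, and $k$ is a positive integer. Given a basis
$e_1,\dots,e_n$ of $V$ and a set $S=\{s_1<\dots<s_d\}\subseteq[n]$, put
$e_S=e_{s_1}\wedge\dots\wedge e_{s_d}$. For $X,Y\subseteq\ext V$, we write
$X\wedge Y$ for $\{x\wedge y: x\in X,\ y\in Y\}$.
\end{notation}

Say that a subspace $L$ of $\ext^kV$ is \emph{self-annihilating} if
$L\wedge L=0$, and \emph{nontrivial} if $v\wedge L\neq0$ for every nonzero
$v\in V$. Scott and Wilmer \cite{SW} and Woodroofe \cite{W} showed that
the Erd\H{o}s-Ko-Rado bound holds for the dimension of a
self-annihilating subspace. Woodroofe asked whether the Hilton-Milner
bound carries over as well. Ivanov and K\"ose \cite{IK} settled the case
$k=2$, and the full answer was given in \cite[Theorem~1.5]{BGW}.

\begin{thm}[Bulavka, Gandini, and Woodroofe]\label{thm:main}
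For $k\leq n/2$, every nontrivial self-annihilating subspace $L$ of
$\ext^kV$ satisfies
\[
\dim L\leq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

Our purpose is to give a short and self-contained proof of
Theorem~\ref{thm:main}. This reproves Theorem~\ref{thm:HM} too, by taking
$L$ to be spanned by the $e_F$ with $F$ in the family. That subspace is
nontrivial, since $v\wedge e_F=0$ only when $v$ is in the span of
$\{e_i:i\in F\}$. As in \cite{BGW}, the case of equality in the exterior
Erd\H{o}s-Ko-Rado bound also follows, because $\binom{n-k-1}{k-1}>1$ for
$2\leq k<n/2$.

\begin{cor}
For $2\leq k<n/2$, a self-annihilating subspace of $\ext^kV$ of dimension
$\binom{n-1}{k-1}$ equals $v\wedge\ext^{k-1}V$ for some $v\in V$.
\end{cor}

The proof in \cite{BGW} builds a shifting operation out of limits on a
Grassmannian. It shows that repeated shifting terminates, describes the
stable subspaces, and analyzes the steps at which nontriviality can be
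lost. It then appeals to Theorem~\ref{thm:HM} and to a cross-intersecting
theorem from \cite{HM}.

Our strategy is to split $L$ into a deletion and a link along one vector
$v$, and to apply induction to the two pieces. For set systems, such an
induction is usually preceded by shifting, since the link of an
intersecting family need not be intersecting. In a vector space we can
instead choose $v$ well. If $v$ avoids a certain proper subspace, then the
deletion is nontrivial. If $v$ maximizes $\dim(v\wedge L)$ subject to this
restriction, then the link is self-annihilating.

Several ingredients have earlier sources. Induction by deletion and link
goes back to \cite{EKR}, and our binomial bookkeeping parallels that of
Bulavka and Woodroofe \cite{BW} for shifted set systems. Restricting along
a generic linear form is a standard technique in algebra \cite{Green,AHH}
and underlies algebraic shifting \cite{Kalai}; for related uses of
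projections in extremal problems, see \cite{SW,HW}. The maximal rank
argument is a lemma of Flanders \cite{Flanders}. In Lemma~\ref{lem:covers}
we add to $L$ the multiples of an annihilating $2$-form, as is done in
\cite{BGW} following the shifting proofs for sets \cite{FF,BW}. That lemma
also uses the folklore argument on pairwise-meeting lines, which is the
main tool of \cite{IK}.

The same induction gives the other theorem of \cite{BGW}, although our
proof of Theorem~\ref{thm:main} makes no use of it. Subspaces $K$ and $L$
with $K\wedge L=0$ are called \emph{cross-annihilating}.

\begin{thm}[Bulavka, Gandini, and Woodroofe]\label{thm:cross}
For $k\leq n/2$, any two nonzero cross-annihilating subspaces $K,L$ of
$\ext^kV$ satisfy $\dim K+\dim L\leq\binom nk-\binom{n-k}{k}+1$.
\end{thm}

Section~\ref{sec:prelim} recalls two facts of linear algebra, and
Section~\ref{sec:split} sets up the splitting. Section~\ref{sec:cross},
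which may be skipped, proves Theorem~\ref{thm:cross}.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exterior algebras}

Let $v\in V$ be nonzero, and let $W$ be a complement to its span. Each
element of $\ext V$ is uniquely of the form $a+v\wedge b$ with
$a,b\in\ext W$, and multiplication by $v$ is injective on $\ext W$. Hence
the $k$-forms annihilated by $v$ make up the space $v\wedge\ext^{k-1}V$,
which has dimension $\binom{n-1}{k-1}$.

We will make repeated use of the following standard estimate.

\begin{lem}\label{lem:mult}
If $x\in\ext^dV$ is nonzero and $j\geq0$, then
$\dim(x\wedge\ext^jV)\geq\binom{n-d}{j}$. In particular,
$x\wedge\ext^jV\neq0$ whenever $d+j\leq n$.
\end{lem}

\begin{proof}
Pick $S$ so that $e_S$ has nonzero coefficient in $x$. For $j$-subsets
$T,T'$ of $[n]\setminus S$, the coefficient of $e_{S\cup T}$ in
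$x\wedge e_{T'}$ is nonzero exactly when $T=T'$. Thus, the forms
$x\wedge e_T$ are linearly independent.
\end{proof}

\subsection{Maps of maximal rank}

Extending the field preserves dimensions and the condition $K\wedge L=0$.
It also preserves nontriviality, which says that the linear system
$v\wedge L=0$ in the coordinates of $v$ has only the zero solution. So we
assume from now on that \emph{$\ff$ is infinite}.

\begin{lem}[Flanders \cite{Flanders}]\label{lem:flanders}
Let $A,B\colon X\to Y$ be linear maps of finite-dimensional spaces. If
$\rank(A+tB)\leq\rank A$ for infinitely many $t\in\ff$, then
$B(\ker A)\subseteq\im A$.
\end{lem}

\begin{proof}
Let $Ax_1,\dots,Ax_r$ be a basis of $\im A$, and suppose that $Ax=0$ but
$Bx\notin\im A$. The $r+1$ vectors
\[
(A+tB)x_1,\ \dots,\ (A+tB)x_r,\ Bx
\]
are independent at $t=0$. As their minors are polynomials in $t$, they are
independent for all but finitely many $t$. For $t\neq0$ they all lie in
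$\im(A+tB)$, because $(A+tB)x=tBx$. This contradicts the hypothesis.
\end{proof}

\section{Splitting along a vector}\label{sec:split}

Given a nonzero $v\in V$, fix a complement $W$ to its span. The
\emph{deletion} and \emph{link} of a subspace $L\subseteq\ext^kV$ along
$v$ are the subspaces
\begin{align*}
\del L&=\{a\in\ext^kW: a+v\wedge b\in L\text{ for some }b\in\ext^{k-1}W\},\\
\link L&=\{b\in\ext^{k-1}W: v\wedge b\in L\}.
\end{align*}
The map $a+v\wedge b\mapsto a$ on $L$ has image $\del L$ and kernel
$v\wedge\link L$. Therefore
\begin{equation}\label{eq:split}
\dim L=\dim\del L+\dim\link L
\qquad\text{and}\qquad
v\wedge L=v\wedge\del L.
\end{equation}

If $v=e_n$ and $L$ is spanned by the monomials of a shifted family, then
$W\wedge\link L\subseteq\del L$. We obtain this containment for an
arbitrary $L$ by our choice of $v$.

\begin{prop}\label{prop:choose}
Let $L$ be a subspace of $\ext^kV$, and let $U$ be a proper subspace of
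$V$. There is a vector $v\in V\setminus U$ along which
$W\wedge\link L\subseteq\del L$.
\end{prop}

\begin{proof}
Among the vectors outside $U$, choose $v$ with $\dim(v\wedge L)$ as large
as possible. Let $u\in W$ and $b\in\link L$. Since $v+tu\in U$ for at most
one $t$, Lemma~\ref{lem:flanders} applies to the maps $Ax=v\wedge x$ and
$Bx=u\wedge x$ on $L$. As $v\wedge b\in\ker A$, we get
\[
-v\wedge u\wedge b=B(v\wedge b)\in v\wedge L=v\wedge\del L.
\]
Multiplication by $v$ is injective on $\ext W$, so $u\wedge b\in\del L$.
\end{proof}

The containment is what lets annihilation pass to links.

\begin{lem}\label{lem:inherit}
Let $k\leq n/2$, and let $K,L\subseteq\ext^kV$ be cross-annihilating
subspaces, possibly equal. Then $\del K$ annihilates both $\del L$ and
$\link L$. If $W\wedge\link K\subseteq\del K$, then also
$\link K\wedge\link L=0$.
\end{lem}

\begin{proof}
Let $a+v\wedge b\in K$ and $a'+v\wedge b'\in L$, so that their product is
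zero. The component of the product in $\ext W$ is $a\wedge a'$, hence
$a\wedge a'=0$. When $a'=0$, the product is $\pm v\wedge a\wedge b'$,
hence $a\wedge b'=0$.

For the last assertion, let $b\in\link K$ and $b'\in\link L$. Then
$W\wedge b\wedge b'\subseteq(\del K)\wedge b'=0$. Since $b\wedge b'$ has
degree $2k-2<\dim W$, it is zero by Lemma~\ref{lem:mult}.
\end{proof}

\section{Cross-annihilating subspaces}\label{sec:cross}

We prove Theorem~\ref{thm:cross} by induction on $n$. If $n=2k$, then the
product is a nondegenerate pairing on $\ext^kV$ by Lemma~\ref{lem:mult},
and so $\dim K+\dim L\leq\binom{2k}{k}$, as required.

For $n>2k$, apply Proposition~\ref{prop:choose} to $K$ and the proper
subspace $U=\{u\in V:u\wedge L=0\}$. Then $\del L\neq0$ by
\eqref{eq:split}. Also $\del K\neq0$, as otherwise $W$ would annihilate
the nonzero space $\link K$, contrary to Lemma~\ref{lem:mult}. By
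Lemma~\ref{lem:inherit} and induction, the dimensions of the deletions sum
to at most $\binom{n-1}{k}-\binom{n-k-1}{k}+1$. By Pascal's identity, it
remains to show that
\[
\dim\link K+\dim\link L\leq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}.
\]
Each link is annihilated by a nonzero $k$-form in the opposite deletion,
so Lemma~\ref{lem:mult} gives this bound if either link is zero. If both
are nonzero, then $k\geq2$, since they are cross-annihilating. Induction
now bounds the sum by $\binom{n-1}{k-1}-\binom{n-k}{k-1}+1$, and
$\binom{n-k}{k-1}>\binom{n-k-1}{k-1}$. \qed

\section{Nontrivially self-annihilating subspaces}\label{sec:main}

\subsection{Main lemma}

A \emph{cover} of $L$ is a $2$-dimensional subspace of $V$ with a basis
$f,g$ such that $f\wedge g\wedge L=0$. This condition does not depend on
the basis. We will keep the deletion nontrivial by choosing $v$ outside
every cover, which the next lemma makes possible.

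\begin{lem}\label{lem:covers}
Let $2\leq k\leq n-2$, and let $L$ be maximal under inclusion among the
self-annihilating subspaces of $\ext^kV$. If $L$ is nontrivial, then some
proper subspace $U$ of $V$ contains every cover of $L$.
\end{lem}

\begin{proof}
We first show that any two covers $\langle f,g\rangle$ and
$\langle f',g'\rangle$ have nonzero intersection. The space
$f\wedge g\wedge\ext^{k-2}V$ annihilates both itself and $L$, so by
maximality it lies in $L$. It is thus annihilated by $f'\wedge g'$. Since
$4+(k-2)\leq n$, Lemma~\ref{lem:mult} gives
$f'\wedge g'\wedge f\wedge g=0$, so these four vectors are dependent.

The lemma is clear if there is at most one cover. Otherwise, take distinct
covers $P$ and $P'$, let $\ell$ span $P\cap P'$, and set
\[
U=\{u\in V: u\wedge\ell\wedge L=0\}.
\]
As $\ell\wedge L\neq0$ and $k+1<n$, this subspace is proper by
Lemma~\ref{lem:mult}. Every cover containing $\ell$ lies in $U$, and in
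particular $P+P'\subseteq U$. A cover not containing $\ell$ meets $P$ and
$P'$ in two different $1$-dimensional subspaces, so it lies in $P+P'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use induction on $n$, for all $k$ at once. The statement is vacuous for
$k=1$, since a nonzero self-annihilating subspace of $V$ is annihilated by
its own elements. If $n=2k$, then $L$ is orthogonal to itself under the
nondegenerate pairing $\ext^kV\times\ext^kV\to\ext^nV$. Hence
$\dim L\leq\frac12\binom{2k}{k}=\binom{2k-1}{k-1}$, which is the desired
bound.

Now let $k\geq2$ and $n>2k$. Enlarging $L$ keeps it nontrivial, so we may
assume that $L$ is a maximal self-annihilating subspace of $\ext^kV$. Take
$U$ from Lemma~\ref{lem:covers}, and split $L$ along the vector
$v\notin U$ given by Proposition~\ref{prop:choose}. By
Lemma~\ref{lem:inherit} with $K=L$, the subspaces $\del L$ and $\link L$
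are self-annihilating, and they annihilate each other.

The deletion is a nontrivial subspace of $\ext^kW$. Indeed, if a nonzero
$w\in W$ annihilated $\del L$, then \eqref{eq:split} would give
$w\wedge v\wedge L=0$, making $\langle v,w\rangle$ a cover that is not
contained in $U$. Since $\dim W=n-1\geq2k$, induction yields
\begin{equation}\label{eq:del}
\dim\del L\leq\binom{n-2}{k-1}-\binom{n-k-2}{k-1}+1.
\end{equation}
We claim that
\begin{equation}\label{eq:link}
\dim\link L\leq\binom{n-2}{k-2}-\binom{n-k-2}{k-2}.
\end{equation}

If $\link L$ is a nontrivial subspace of $\ext^{k-1}W$, then $k\geq3$ by
the first paragraph, and induction gives
$\dim\link L\leq\binom{n-2}{k-2}-\binom{n-k-1}{k-2}+1$. This implies
\eqref{eq:link}, because
$\binom{n-k-1}{k-2}-\binom{n-k-2}{k-2}=\binom{n-k-2}{k-3}\geq1$.

Otherwise, some nonzero $w\in W$ annihilates $\link L$. Then $\link L$
lies in $w\wedge\ext^{k-2}W$, a space of dimension $\binom{n-2}{k-2}$.
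Since the deletion is nontrivial, there is an $a\in\del L$ with
$a\wedge w\neq0$. Multiplication by $a$ on $w\wedge\ext^{k-2}W$ has
$\link L$ in its kernel. Its image is $(a\wedge w)\wedge\ext^{k-2}W$,
which by Lemma~\ref{lem:mult} has dimension at least
$\binom{(n-1)-(k+1)}{k-2}=\binom{n-k-2}{k-2}$. Thus \eqref{eq:link} holds
in this case as well.

Adding \eqref{eq:del} and \eqref{eq:link}, and using \eqref{eq:split} and
Pascal's identity, we obtain
$\dim L\leq\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$. \qed

\end{document}
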